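\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Nonradial Scattering below the Ground State for the Fourth-Order Schr\"odinger Equation in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the ground state is the sharp scattering threshold for the focusing biharmonic Schr\"odinger equation in dimensions $64\le d\le 600$. No symmetry is assumed, and the power may be mass-critical or intercritical. In these dimensions this settles the mass-critical conjecture of Pausader and Shao and, for pure fourth-order dispersion, a problem of Inui, Komada and Nishimura. Since the equation is not Galilean invariant, a critical element may travel, and its virial identity contains a drift term. We show that the sharp Gagliardo-Nirenberg inequality keeps its constant when this term is subtracted from the kinetic energy. The main tools are a diamagnetic inequality for $\Delta^2$ and an amplification argument which turns an almost sharp constant into the sharp one. We also show that the corrected inequality is false in all sufficiently large dimensions.
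\end{abstract}

\section{Introduction}

We consider the Cauchy problem for the focusing fourth-order Schr\"odinger equation
\begin{equation}\label{eq}
\begin{cases}
i\partial_tu-\Delta^2u+|u|^{q-2}u=0,\qquad (t,x)\in\R\times\R^d,\ d\ge5,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $u$ is complex-valued and $2+\frac8d\le q<2+\frac8{d-4}$. The critical Sobolev index is
$$s_c=\frac d2-\frac4{q-2}\in[0,2).$$
The equation is called mass-critical if $s_c=0$ and intercritical if $0<s_c<2$. Writing $K(u)=\|\Delta u\|_2^2$, the conserved mass, energy and momentum are
$$M(u)=\|u\|_2^2,\qquad E(u)=\frac12K(u)-\frac1q\|u\|_q^q,\qquad P(u)=\im\int\bar u\nabla u\,dx.$$
The center of mass moves with velocity $4J(u)/M(u)$, where the current
$$J(u)=\im\int\nabla\bar u\,\Delta u\,dx=\int\xi|\xi|^2|\hat u|^2d\xi$$
is not conserved.

Fourth-order dispersion was introduced in nonlinear optics by Karpman and Shagalov \cite{KS}; see also Fibich, Ilan and Papanicolaou \cite{FIP}. Let $Q$ be a ground state, that is, a nonzero solution of
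$$\Delta^2Q+Q=|Q|^{q-2}Q$$
with least action $E+\frac12M$. The solution $e^{it}Q$ does not scatter, and one expects every solution below it to scatter. For the second-order equation this is known without symmetry, see for instance \cite{DHR,Do}. Those proofs follow the method of Kenig and Merle \cite{KM} and use the Galilean invariance, which \eqref{eq} does not have.

In the mass-critical case, Pausader and Shao \cite{PS} proved scattering for radial data with $M(u_0)<M(Q)$. They expected the same threshold for general data, and obtained scattering under the stronger condition $M(u_0)<4^{-d/8}M(Q)$.

In the intercritical case, radial data were treated by Guo \cite{Gu} and Dinh \cite{Di}. Komada \cite{Ko} treated group-invariant data, and general data below a smaller threshold. Recently Inui, Komada and Nishimura \cite{IKN} reached the ground state without symmetry when $s_c\ge\frac12$. They used Pausader's virial identity in the directions orthogonal to the momentum \cite{Pa}, and left the range $0<s_c<\frac12$ as an open problem.

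Our first result concerns the mass-critical equation.

\begin{theorem}\label{thm1}
Let $64\le d\le600$ and $q=2+\frac8d$. If $u_0\in L^2(\R^d)$ and $M(u_0)<M(Q)$, then the solution of \eqref{eq} is global, and there are $u_\pm\in L^2$ such that
$$\|u(t)-e^{-it\Delta^2}u_\pm\|_{2}\longrightarrow0\quad\text{as }t\to\pm\infty.$$
\end{theorem}

The second result covers the whole intercritical range.

\begin{theorem}\label{thm2}
Let $64\le d\le 600$ and $0<s_c<2$. If $u_0\in H^2(\R^d)$ satisfies
$$M(u_0)^{\frac{2-s_c}{s_c}}E(u_0)<M(Q)^{\frac{2-s_c}{s_c}}E(Q),\qquad
M(u_0)^{\frac{2-s_c}{s_c}}K(u_0)<M(Q)^{\frac{2-s_c}{s_c}}K(Q),$$
then the solution of \eqref{eq} is global and scatters in $H^2$ in both time directions.
\end{theorem}

For $s_c\ge\frac12$, Theorem \ref{thm2} is contained in \cite[Theorem 1.1]{IKN}. From now on we therefore assume $0\le s_c\le\frac12$, and set
$$b=\frac{4-2s_c}{d}\in\Big[\frac3d,\frac4d\Big].$$
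We write the sharp Gagliardo-Nirenberg inequality as
\begin{equation}\label{GN}
G(u):=N(u)^{1+b}M(u)^{-b}\le K(u),\qquad N(u):=c_*\|u\|_q^2,
\end{equation}
where $c_*$ is the largest admissible constant. Both theorems follow from the next inequality, which has the same constant.

\begin{theorem}\label{thm3}
Let $64\le d\le600$ and $0\le s_c\le\frac12$. For every $u\in H^2(\R^d)\setminus\{0\}$,
\begin{equation}\label{main}
G(u)\le K_*(u):=K(u)-\frac{P(u)\cdot J(u)}{M(u)}.
\end{equation}
\end{theorem}

\begin{remark}
We do not obtain the sharp threshold for $d<64$ or $d>600$. These two numbers have not been optimized, but the restrictions are of different kinds. The lower one comes from an error of order $d^{-2}$ in Lemma \ref{near}; for $9\le d<64$ we obtain an explicit fraction of $M(Q)$ in Remark \ref{low}. Some upper restriction is necessary in Theorem \ref{thm3}, by Proposition \ref{fail}. That proposition does not disprove scattering.
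\end{remark}

Let us outline the proof of Theorem \ref{thm3}. It uses no uniqueness, positivity or nondegeneracy of $Q$. After a modulation, the drift term is controlled by the square of the momentum, so we need to know how much kinetic energy a given momentum costs. Testing $-\Delta u$ against $|u|^{4/(d-4)}u$ gives a lower bound for $K(u)$ which contains the gradient of the phase. Its constant is sharp up to a factor $1+O(d^{-2})$. It follows that a counterexample to \eqref{main} has a very small momentum and is almost real. We then multiply its imaginary part by a large number. By concavity, the Gagliardo-Nirenberg deficit grows no faster than the square of the momentum. On the other hand, a function far from being real has a deficit of order at least $d^{-1}$. At that level the error $O(d^{-2})$ is harmless, and we reach a contradiction.

Section 2 collects standard facts. Section 3 contains the diamagnetic inequality. In Section 4 we prove Theorem \ref{thm3} and its failure in large dimensions. Section 5 recalls the construction of the critical element, and Section 6 excludes it.

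We close with some notation. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$ and $\hat u$ for the unitary Fourier transform. The letter $S$ denotes the best constant in $S\|f\|_{2d/(d-2)}^2\le\|\nabla f\|_2^2$. It is attained at $(1+|x|^2)^{-(d-2)/2}$, see \cite{Au,Ta}.

\section{Preliminaries}

A ground state optimizes \eqref{GN} and satisfies the Pohozaev identities (see \cite{FIP,BL}), so that
\begin{equation}\label{poh}
G(Q)=K(Q)=\frac{\|Q\|_q^q}{1+b},\qquad E(Q)=\frac{s_c}dK(Q).
\end{equation}
Note that $\frac1{1+b}=\frac{d(q-2)}{4q}$. Expressing $\|u\|_q$ through $G(u)$ and $M(u)$, and fixing the constant by \eqref{poh}, we obtain
\begin{equation}\label{ratio}
\frac{\|u\|_q^q}{1+b}=G(u)\bigg(\frac{G(u)^{s_c}M(u)^{2-s_c}}{K(Q)^{s_c}M(Q)^{2-s_c}}\bigg)^{\frac{q-2}4}.
\end{equation}

We also use the deficit
$$\D(u)=H(u)-(1+b)N(u),\qquad H(u)=K(u)+bM(u).$$
For $0\le\alpha\le\frac12$ and $A,B\ge0$ one has
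$$(1-\alpha)A+\alpha B-A^{1-\alpha}B^\alpha\ge\alpha(\sqrt A-\sqrt B)^2.$$
This refinement of Young's inequality \cite{KiM} is the weighted arithmetic-geometric mean inequality for $A$ and $\sqrt{AB}$. With $\alpha=\frac b{1+b}$ it gives
\begin{equation}\label{young}
\D(u)\ge K(u)-G(u)+b\big(\sqrt{G(u)}-\sqrt{M(u)}\big)^2\ge0.
\end{equation}

Finally we recall the local conservation laws; see \cite{BL} and \cite[Section 4]{IKN} for the second one. Repeated indices are summed.

\begin{lemma}\label{vir}
Let $u\in C(\R;H^2)$ solve \eqref{eq}. Let $\varphi$ and $\Psi$ be real and smooth, with $\varphi$, $\nabla\Psi$ and all their derivatives bounded. Then
\begin{align*}
\frac d{dt}\int\varphi|u|^2={}&\im\int(4\nabla\varphi\cdot\nabla\bar u+2\Delta\varphi\,\bar u)\Delta u,\\
\frac d{dt}\int\nabla\Psi\cdot\im(\bar u\nabla u)={}&4\int\Psi_{jk}\re(\partial_j\nabla\bar u\cdot\partial_k\nabla u)-\frac{q-2}q\int\Delta\Psi|u|^q\\
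&-\int\Big(\Delta^2\Psi|\nabla u|^2+2\Delta\Psi_{jk}\re(\partial_j\bar u\,\partial_ku)-\frac12\Delta^3\Psi|u|^2\Big).
\end{align*}
\end{lemma}

\section{A diamagnetic inequality}

In this section $d\ge9$. Let $u\in H^2\setminus\{0\}$ and $w=|u|$. Let $\omega=\im(\bar u\nabla u)/w^2$ be the gradient of the phase, with $\omega=0$ where $w=0$. Then
$$|\partial_ju|^2=|\partial_jw|^2+w^2\omega_j^2\quad\text{a.e.},\qquad P(u)=\int\omega\, w^2dx.$$
Put
$$\beta=\frac4{d-4},\qquad\kappa=\frac{1+\beta}{(1+\beta/2)^2}\le1,\qquad U=\kappa S\,\frac{w^\beta}{\|w\|_{2d/(d-4)}^\beta}.$$
Thus $\|U\|_{d/2}=\kappa S$. We define
$$Z(u)=\int U^2w^2=(\kappa S)^2\|w\|_{2d/(d-4)}^2,\qquad \mu(u)=\frac{\int Uw^2}{\sqrt{M(u)Z(u)}}\in(0,1],$$
and $m(u)=1-\mu(u)^2$. Under dilations and multiplication by constants, $G$, $Z$ and $K_*$ scale like $K$, while $\mu$ and $m$ are invariant. We call $u$ \emph{normalized} if $M(u)=Z(u)=1$. In that case we write $\av F=\int Fw^2dx$, so that
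$$\av1=\av{U^2}=1,\qquad \av U=\mu.$$

The first estimate below is a weighted and integrated form of Kato's inequality \cite{Ka}, in which the phase term is kept.

\begin{lemma}\label{kato}
For $0<s\le1$ we have
\begin{gather}
\re\int(-\Delta u)\,U\bar u\ge Z(u)+\int U|\omega|^2w^2,\label{k1}\\
\|\nabla w\|_2^2-(1-s)\|\partial_1w\|_2^2\ge s^{1/d}\int Uw^2.\label{k2}
\end{gather}
In particular $K(u)\ge Z(u)$.
\end{lemma}

\begin{proof}
Test $-\Delta u$ against $\min(w,n)^\beta\bar u\in H^1$ and let $n\to\infty$. Since $w^\beta u\in L^2$, monotone convergence gives
\begin{align*}
\re\int(-\Delta u)w^\beta\bar u&=\int w^{2+\beta}|\omega|^2+(1+\beta)\int w^\beta|\nabla w|^2\\
&=\int w^{2+\beta}|\omega|^2+\kappa\|\nabla w^{1+\beta/2}\|_2^2.
\end{align*}
By the Sobolev inequality the last term is at least $\kappa S\|w\|_{2d/(d-4)}^{2+\beta}$. This proves \eqref{k1}, and $K\ge Z$ follows by Cauchy-Schwarz.

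Rescaling $x_1$ in the Sobolev inequality shows that the left side of \eqref{k2} is at least $s^{1/d}S\|w\|_{2d/(d-2)}^2$. We conclude by H\"older's inequality and $\|U\|_{d/2}\le S$.
\end{proof}

\begin{lemma}\label{test}
Let $u$ be normalized, and let $\lambda,\varepsilon,z>0$. Then
\begin{equation}\label{t1}
K(u)\ge2\lambda+2\lambda\av{U|\omega|^2}+2\varepsilon\|\nabla u\|_2^2-\lambda^2-2\lambda\varepsilon\mu-\varepsilon^2,
\end{equation}
and
\begin{equation}\label{t2}
\Big\langle\Big(\lambda U+\frac z\mu\Big)|\omega|^2\Big\rangle\ge|P(u)|^2\frac{z(\lambda+z)}{\mu(\lambda m+z)}
=|P(u)|^2\Big(\lambda\mu+\frac z\mu-\frac{\mu\lambda^2m}{\lambda m+z}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{t1}, expand $\|\Delta u+(\lambda U+\varepsilon)u\|_2^2\ge0$ and use \eqref{k1}.

Let $h=\lambda U+z/\mu$. By Cauchy-Schwarz, $\av{U/h}\ge\av U^2/\av{Uh}=\mu^2/(\lambda+z)$. Hence
$$\frac z\mu\av{1/h}=1-\lambda\av{U/h}\le\frac{\lambda m+z}{\lambda+z}.$$
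Since $|P(u)|^2\le\av{h|\omega|^2}\av{1/h}$, the inequality in \eqref{t2} follows. The equality there is a consequence of $\mu^2+m=1$.
\end{proof}

\begin{corollary}\label{dia}
For every $u\in H^2\setminus\{0\}$,
$$K\ge Z(1-bm)+\frac{2|P|^2Z^{1/2}M^{-3/2}}{mb^{-1/2}+\mu^3}.$$
\end{corollary}

\begin{proof}
By scaling we may assume that $u$ is normalized. Apply Lemma \ref{test} with $\varepsilon=\sqrt b$, $z=\mu\sqrt b$ and $\lambda=1-z$. Use also $\|\nabla u\|_2^2\ge\mu+\av{|\omega|^2}$, which follows from \eqref{k2}.
\end{proof}

Next we compare $Z$ with $G$.

\begin{lemma}\label{near}
For every $u\in H^2\setminus\{0\}$ we have $G\le Z\big(\Lambda(1-m)\big)^b$, where
\begin{equation}\label{Lam}
\Lambda=\Big(1+\frac{16d(d-1)}{(d-4)(d^2-4)^2}\Big)^{1/b}\Big(\frac d{d+1}\Big)^2\prod_{j=1}^4\frac{d-j}{d-2j}.
\end{equation}
If $d\ge64$, then $\Lambda\le1+\ell$ with $\ell:=9.6/d\le0.15$, and therefore
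\begin{equation}\label{GZ}
\frac GZ\le\big((1+\ell)(1-m)\big)^b\le1+b\big((1+\ell)(1-m)-1\big)\le1-bm+b\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta=\frac{q-2}{2\beta}=\frac{d-4}{d-2s_c}\in(\frac12,1)$. For normalized functions $U$ is a fixed multiple of $w^\beta$. Since $\frac{2(1+b)}q=\frac b{1-\vartheta}$, there is a constant $\varrho=\varrho(d,q)$ such that
\begin{equation}\label{rho}
G(u)=\varrho\,\av{U^{2\vartheta}}^{\frac b{1-\vartheta}}
\end{equation}
for all normalized $u$. H\"older's inequality gives $\av{U^{2\vartheta}}\le\av U^{2-2\vartheta}\av{U^2}^{2\vartheta-1}$. Jensen's inequality for the probability measure $U^2w^2dx$ gives a lower bound. Together they yield
\begin{equation}\label{two}
\varrho\exp\big(-b\av{U^2\log U^2}\big)\le G(u)\le\varrho\,(1-m)^b.
\end{equation}

To bound $\varrho$ we use $W=t^{(d-4)/2}$, where $t=(1+|x|^2)^{-1}$. This function belongs to $H^2$ because $d\ge9$. We normalize it and keep the letter $t$ for the rescaled variable. Then $U^2=t^4/\av{t^4}$. The variable $t$ has the law $\mathrm{Beta}(\frac d2-4,\frac d2)$ under $W^2dx$, and the law $\mathrm{Beta}(\frac d2,\frac d2)$ under $U^2W^2dx$. Let $\mathbb E$ denote the expectation for the second law. We have
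$$\av{t^4}=\frac1{16}\prod_{j=1}^4\frac{d-2j}{d-j},\qquad 2\,\mathbb E\log t=\mathbb E\log\big(t(1-t)\big)\le\log\frac d{4(d+1)}.$$
Consequently
\begin{equation}\label{ent}
\exp\av{U^2\log U^2}\le\Big(\frac d{d+1}\Big)^2\prod_{j=1}^4\frac{d-j}{d-2j}.
\end{equation}

A direct computation shows that $-\Delta W$ is a multiple of $R\,UW$, where $R=d-2+2/t$. Since $W^{1+\beta/2}$ is a Sobolev optimizer, equality holds in \eqref{k1}. Hence $-\Delta W=(R/\mathbb ER)\,UW$. Moreover $\mathbb E\,t^{-1}=\frac{2(d-1)}{d-2}$ and $\mathbb E\,t^{-2}=\frac{4(d-1)}{d-4}$, so $\mathbb ER\ge d+2$ and
\begin{equation}\label{KW}
K(W)=1+\frac{\operatorname{Var}R}{(\mathbb ER)^2}\le1+\frac{16d(d-1)}{(d-4)(d^2-4)^2}.
\end{equation}
Now $G(W)\le K(W)$ and \eqref{two}--\eqref{KW} give $\varrho\le\Lambda^b$.

Let $d\ge64$. The fraction in \eqref{KW} is at most $17d^{-3}$, and $1/b\le d/3$. The function $d\sum_{j=1}^4\log\frac{d-j}{d-2j}$ is a power series in $1/d$ with positive coefficients, and it is less than $10.77$ at $d=64$. Also $2d\log(1+\frac1d)\ge1.98$. Thus
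$$d\log\Lambda\le0.09-1.98+10.77=8.88,$$
and $e^{8.88/d}\le1+9.6/d$. The second inequality in \eqref{GZ} is Bernoulli's.
\end{proof}

\section{Variational estimates}

Throughout this section $d\ge64$, so that $b\le\frac1{16}$.

\subsection{The deficit of a function which is far from real}

The next lemma uses the classical device of averaging a real inequality over constant phases.

\begin{lemma}\label{gap}
Suppose that $N(u)\ge1$ and $M(\re(e^{i\phi}u))\ge0.4$ for all $\phi\in\R$. Then $\D(u)>b/8$.
\end{lemma}

\begin{proof}
After multiplication by a constant phase, $u=f+ig$, where $f$ and $g$ are real and orthogonal for the quadratic form $H$, and $H(g)=hH(u)$ with $h\le\frac12$. Put $\nu=q/2\in(1,2)$ and
$$F(z)=\frac1{2\pi}\int_0^{2\pi}(1+z\cos\phi)^\nu d\phi.$$
By \eqref{young},
$$(1+b)N(\re(e^{i\phi}u))\le H(\re(e^{i\phi}u))=\tfrac12H(u)\big(1+(1-2h)\cos2\phi\big).$$
We raise this to the power $\nu$ and average in $\phi$. The average of $|\re(e^{i\phi}u)|^q$ is $2^{-\nu}F(1)|u|^q$, so
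$$\big((1+b)N(u)\big)^\nu F(1)\le H(u)^\nu F(1-2h).$$
The function $F$ is a power series in $z^2$ with nonnegative coefficients. Hence $F(z)\le1+(F(1)-1)z^2$ on $[0,1]$, and
$$\D(u)\ge4h(1-h)H(u)\,\frac{1-F(1)^{-1}}\nu.$$
Jensen's inequality for the measure $(1+\cos\phi)\frac{d\phi}{2\pi}$ gives $F(1)\ge e^{(\nu-1)(1-\log2)}$. Since $\nu-1\le\frac4{63}$ and $\frac{\nu-1}\nu\ge\frac b{1+b}$, we find
$$\D(u)\ge1.215\,b\,h(1-h)\frac{H(u)}{1+b}.$$

Assume that $\D(u)\le b/8$. As $H(u)\ge(1+b)N(u)\ge1+b$, we get first $h\le0.1165$ and then $H(g)\le0.117(1+b)$. Since $M(g)\ge0.4$, it follows that $K(g)\le0.117$.

The triangle inequality in $L^{\nu}$ gives $N(u)\le N(f)+N(g)$. Therefore
$$\D(u)\ge\D(f)+\D(g)\ge K(g)+bM(g)-(1+b)K(g)^{\frac1{1+b}}M(g)^{\frac b{1+b}}.$$
In the region $K(g)\le M(g)$ the right side decreases with $K(g)$ and increases with $M(g)$. Also $(0.4/0.117)^{\alpha}\le1+1.28\alpha$ for $0\le\alpha\le\frac1{17}$. Thus
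$$\D(u)\ge(0.4-0.117\cdot2.28)\,b>b/8,$$
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Suppose that $K_*(u)<G(u)$. Then $P(u)\ne0$ by \eqref{GN}. After a rescaling and a rotation, $u$ is normalized and $P(u)=\frac43ae_1$ with $a>0$. Set
$$v=e^{-iax_1/3}u,\qquad\text{so that }P(v)=ae_1.$$
The functions $u$ and $v$ have the same $U$, $G$, $Z$ and $m$. For $\xi=\eta+\frac a3e_1$ we have
$$|\xi|^4-\tfrac43a\,\xi_1|\xi|^2=|\eta|^4-\tfrac29a^2(|\eta|^2+2\eta_1^2)-\tfrac8{27}a^3\eta_1-\tfrac1{27}a^4.$$
Hence, with $B=\|\nabla v\|_2^2+2\|\partial_1v\|_2^2$,
\begin{equation}\label{shift}
K_*(u)=K(v)-\tfrac29a^2B-\tfrac13a^4.
\end{equation}

\medskip\noindent{\bf Step 1: A lower bound for $K_*(u)$.}
Let $0\le y<1$, and put
$$x=\tfrac23a^2\mu,\qquad c=\tfrac89\big(\tfrac34\big)^{1/d}\ge0.8849.$$
We apply Lemma \ref{test} to $v$ with $\lambda=1-y$, $\varepsilon=a^2+y/\mu$ and $z=x+y$. Let $\omega$ be the phase gradient of $v$. Separating modulus and phase, and using \eqref{k2} with $s=1$ and $s=\frac34$, we get
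\begin{align*}
2\varepsilon\|\nabla v\|_2^2-\tfrac29a^2B
&=\frac{2y}\mu\|\nabla v\|_2^2+\frac{16}9a^2\Big(\|\nabla v\|_2^2-\frac14\|\partial_1v\|_2^2\Big)\\
&\ge2y+2ca^2\mu+\frac{2z}\mu\av{|\omega|^2}.
\end{align*}
Moreover
$$2\lambda+2y-\lambda^2-2\lambda\varepsilon\mu-\varepsilon^2-\frac{a^4}3=1-\frac{y^2m}{\mu^2}-2a^2\Big(\lambda\mu+\frac z\mu\Big).$$
Inserting these into \eqref{shift} and \eqref{t1}, and using \eqref{t2}, we obtain
\begin{equation}\label{key}
K_*(u)\ge1-\frac{y^2m}{\mu^2}+3x\Big(c-\frac{\lambda^2m}{\lambda m+x+y}\Big).
\end{equation}

\medskip\noindent{\bf Step 2: $m$ is small.}
Let $k=1-\sqrt c$, so that $3k^2\le0.0106$. We have $\lambda m+y\ge m$, and Cauchy-Schwarz gives
$$\frac{\lambda^2mx}{m+x}\le cx+m(\lambda-\sqrt c)^2.$$
With the choice $y=3k\mu^2/(1+3\mu^2)$, \eqref{key} therefore yields
\begin{equation}\label{key2}
K_*(u)\ge1-\frac{y^2m}{\mu^2}-3m(k-y)^2=1-\frac{3k^2m}{4-3m}.
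\end{equation}
Let $L=-\log(1-m)$. The function $\frac m{4-3m}=\frac{e^L-1}{e^L+3}$ is at most $1$, and its derivative in $L$ is at most $\frac13$. Hence $K_*(u)\ge e^{-0.0036L}$. On the other hand $G\le e^{b(\ell-L)}$ by \eqref{GZ}. Since $K_*(u)<G$ and $b\ge3/d$,
$$m\le L<\frac{9.6}{d(1-0.0012d)}.$$
The functions $d(1-0.0012d)$ and $\sqrt d(1-0.0012d)$ are concave. Evaluating them at $d=64$ and $d=600$, we find $L\le0.163$ and
\begin{equation}\label{msmall}
m\le0.81\sqrt b,\qquad\mu\ge0.921,\qquad G>K_*(u)\ge0.999.
\end{equation}

\medskip\noindent{\bf Step 3: The momentum and the deficit are small.}
Now take $y=\mu\sqrt b$ in \eqref{key}. By \eqref{msmall},
$$\frac{\lambda^2m}{\lambda m+x+y}\le\frac m{m+y}\le0.468,$$
so $K_*(u)\ge1-bm+0.76a^2$. Comparison with \eqref{GZ} gives
$$a^2\le b\ell/0.76\le0.198\,b\le0.0124.$$
Since $K_*(u)<G\le1+b\ell\le1.0094$ and $B\le3\sqrt{K(v)}$, identity \eqref{shift} implies
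$$\|\nabla v\|_2^2\le\sqrt{K(v)}\le1.009.$$
Inequality \eqref{k2} remains true with $v$ in place of $w$ on the left. For $s=\frac18$ it gives
$$\tfrac78\|\partial_1v\|_2^2\le1.009-0.968\cdot0.921,$$
whence $B\le1.278$. Using \eqref{shift} again,
$$K(v)-G(v)<\tfrac29a^2B+\tfrac13a^4\le0.2882\,a^2.$$
We now apply the $L^2$-preserving dilation which makes $G(v)=1$, and keep the name $v$. In view of $G>0.999$, we arrive at
\begin{equation}\label{red}
M(v)=N(v)=1,\qquad\D(v)<0.289\,|P(v)|^2,\qquad\D(v)<b/8.
\end{equation}

\medskip\noindent{\bf Step 4: Amplification.}
After multiplication by a constant phase, $v=f+ig$, where $f$ and $g$ are real, $\int fg=0$ and $M(g)\le\frac12\le M(f)$. We have $g\ne0$ because $P(v)\ne0$, and $M(g)<0.4$ by Lemma \ref{gap} and \eqref{red}. Let $v_s=f+i\sqrt s\,g$. The function
$$s\longmapsto\D(v_s)=H(f)+sH(g)-(1+b)c_*\|f^2+sg^2\|_{q/2}$$
is concave on $[0,\infty)$ and nonnegative at $0$. Hence, for $s\ge1$,
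$$\D(v_s)\le s\D(v)<0.289\,s|P(v)|^2=0.289\,|P(v_s)|^2.$$
Also $N(v_s)\ge1$ for $s\ge1$. At $s_1=0.4/M(g)$, Lemma \ref{gap} gives $\D(v_{s_1})>b/8$. By continuity there is $s\in(1,s_1)$ such that $v_s$ satisfies
\begin{equation}\label{amp}
\D=\frac b8,\qquad N\ge1,\qquad M\le1.4,\qquad|P|^2>\frac b{8\cdot0.289}.
\end{equation}

\medskip\noindent{\bf Step 5: The contradiction.}
From now on all functionals are evaluated at this $v_s$. By \eqref{GZ} and \eqref{amp},
$$Z\ge(1+\ell)^{-b}G\ge(1.15\cdot1.4)^{-1/16}\ge0.97.$$
By \eqref{young}, $\sqrt G\le\sqrt{1.4}+\sqrt{1/8}$, so that $Z\le K\le G+b/8\le2.38$. Put
$$\tau=\frac1{8Z}\in[0.052,0.13],\qquad r=\sqrt{\frac d3}\in\Big[\sqrt{\tfrac{64}3},\sqrt{200}\Big],\qquad\sigma=\tau+\ell=\tau+\frac{3.2}{r^2}.$$
We have $G\ge K-\D\ge Z(1-b\tau)$. Thus \eqref{GZ} gives $(1+\ell)(1-m)\ge1-\tau$, that is,
$$m\le\frac\sigma{1+\ell}\le\frac14.$$
By convexity, $\mu^3=(1-m)^{3/2}\le1-1.4m$ for such $m$. Therefore
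$$mb^{-1/2}+\mu^3\le1+\frac{\sigma(r-1.4)}{1+\ell}\le1+\sigma(r-1.6).$$
The last inequality is equivalent to $r^2-16r+25.6\le0$, which holds in our range.

Now Corollary \ref{dia}, \eqref{young} and \eqref{GZ} imply
$$\frac b8\ge K-G\ge-b\ell Z+\frac{2|P|^2Z^{1/2}M^{-3/2}}{1+\sigma(r-1.6)}.$$
Dividing by $bZ$ and using \eqref{amp}, we get
\begin{equation}\label{Phi}
\Phi:=\sigma+\sigma^2(r-1.6)-1.477\sqrt\tau\ge0.
\end{equation}
The function $\Phi$ is convex in $\sqrt\tau$. It is also convex in $r$, because $\sigma\le0.28$ and
$$\partial_r^2\Phi\ge\frac\ell{r^2}\,(6+4\sigma r-19.2\sigma)>0.$$
Its maximum is therefore attained at a corner. Upper bounds for the four corner values are
$$
\begin{array}{c|cc}
&\tau=0.052&\tau=0.13\\\hline
d=64&-0.011&-0.015\\
d=600&-0.21&-0.11
\end{array}
$$
This contradicts \eqref{Phi} and proves Theorem \ref{thm3}.\qed

\subsection{Failure in large dimensions}

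\begin{proposition}\label{fail}
If $d$ is sufficiently large, then \eqref{main} is false for every $s_c\in[0,\frac12]$.
\end{proposition}

\begin{proof}
Let $W$ be the normalized function in the proof of Lemma \ref{near}. By \eqref{two} we have $G\le\varrho Z\le\varrho K$ for all functions, so $\varrho\ge1$ by the sharpness of \eqref{GN}. It follows from \eqref{two}--\eqref{KW} that $G(W)$, $K(W)$ and $\mu(W)$ tend to $1$ as $d\to\infty$, uniformly in $s_c$. Since $W$ is radial and $\mu(W)\le\|\nabla W\|_2^2\le\sqrt{K(W)}$, we also have
$$B_W:=\|\nabla W\|_2^2+2\|\partial_1W\|_2^2\longrightarrow1.$$

Fix a Schwartz function $\varphi$ with $\|\varphi\|_2=1$. Let $\alpha=\frac1{25}$, $\gamma=\frac14$ and
$$u_n=\frac1{\sqrt2}\Big(e^{i\alpha x_1}W+e^{i\gamma x_1}n^{-d/2}\varphi(x/n)\Big).$$
As $n\to\infty$, the second term tends to zero weakly in $H^2$ and strongly in $L^q$. Thus $M(u_n)\to1$, $G(u_n)\to2^{-1-b}G(W)$, and
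$$K_*(u_n)\to\tfrac12\big(K(W)+2\alpha^2B_W+\alpha^4+\gamma^4\big)-\tfrac14(\alpha+\gamma)(\alpha B_W+\alpha^3+\gamma^3).$$
As $d\to\infty$, the limit of $G(u_n)$ tends to $\frac12$, while that of $K_*(u_n)$ tends to a number smaller than $\frac12-0.0004$.
\end{proof}

\section{Concentration compactness}

The reduction to a critical element is known without any symmetry assumption. We need it in the following form.

\begin{proposition}[\cite{PS,IKN,Ko}]\label{crit}
Suppose that the conclusion of Theorem \ref{thm1} or of Theorem \ref{thm2} fails. Then there are a nonzero solution $u\in C(\R;H^2)\cap L^\infty(\R;H^2)$ of \eqref{eq} and a function $x(t)$ such that $\{u(t,\cdot+x(t)):t\in\R\}$ is precompact in $L^2$ and
\begin{equation}\label{trap}
\sup_{t\in\R}K(u(t))^{s_c}M(u)^{2-s_c}<K(Q)^{s_c}M(Q)^{2-s_c}.
\end{equation}
\end{proposition}

\begin{proof}
Let $s_c=0$. Then \cite[Theorem 3.1]{PS} provides a minimal non-scattering solution, of mass less than $M(Q)$, whose orbit is precompact in $L^2$ modulo translations and dilations. It is self-similar, a double high-to-low cascade, or soliton-like. It is shown in \cite[Sections 4--6]{PS} that for $d\ge5$ this solution lies in $H^2$, and that the first two cases do not occur below $M(Q)$. In the third case the solution is global and no dilation is needed. It is bounded in $H^2$ by \eqref{GN} and the conservation laws. Condition \eqref{trap} is just $M(u)<M(Q)$.

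Let $s_c>0$. By \cite[Remark 1.3, Lemmas 2.1 and 3.1]{IKN}, there is a nonzero global solution whose orbit is precompact in $H^2$ modulo translations. It satisfies the energy condition of Theorem \ref{thm2}, and $\|u(t)\|_q^q\le(1+b)K(u(t))$ for all $t$. The last inequality gives $\frac{s_c}dK(u(t))\le E(u)$. Now \eqref{trap} follows from \eqref{poh}.
\end{proof}

\section{Extinction of the critical element}

Theorems \ref{thm1} and \ref{thm2} follow from Proposition \ref{crit} and the next result. The proof uses an interaction virial functional, as in \cite{PS,Ko}.

\begin{proposition}\label{ext}
If $64\le d\le600$ and $0\le s_c\le\frac12$, then no solution has the properties listed in Proposition \ref{crit}.
\end{proposition}

\begin{proof}
Let $u$ be such a solution and $M=M(u)$. By precompactness, a ball of fixed radius around $x(t)$ contains half of the mass. Hence $\|u(t)\|_q$ and $G(u(t))$ are bounded away from zero. By \eqref{GN}, \eqref{ratio} and \eqref{trap}, there is $\delta>0$ such that
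\begin{equation}\label{coer}
G(u(t))-\frac{\|u(t)\|_q^q}{1+b}\ge\delta\qquad\text{for all }t.
\end{equation}

Choose a smooth convex function $\Psi$ which equals $|x|^2/2$ for $|x|\le1$ and whose derivatives of every positive order are bounded. Let $\Psi_R=R^2\Psi(\cdot/R)$ and
$$I_R(t)=\iint|u(t,y)|^2\,\nabla\Psi_R(x-y)\cdot\im(\bar u\nabla u)(t,x)\,dx\,dy.$$
Then $|I_R(t)|\le C_uR$ for all $t$.

Below, $o(1)$ denotes a quantity which tends to zero as $R\to\infty$, uniformly in $t$. Let $\chi_R=\chi((x-x(t))/R)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ for $|x|\le\frac14$ and $\chi=0$ for $|x|\ge\frac12$. Interpolating between the precompactness in $L^2$ and the bound in $H^2$, we have
\begin{equation}\label{tight}
\|(1-\chi_R)u\|_{H^{3/2}}+\|(1-\chi_R)u\|_q=o(1).
\end{equation}

We differentiate $I_R$ by Lemma \ref{vir}. The terms with three or more derivatives of $\Psi_R$ are $O(R^{-1})$. Three terms remain:
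\begin{align*}
I_R'(t)={}&4\iint|u(y)|^2\,\partial_{jk}\Psi_R(x-y)\re(\partial_j\nabla\bar u\cdot\partial_k\nabla u)(x)\,dx\,dy\\
&-\frac{q-2}q\iint|u(y)|^2\,\Delta\Psi_R(x-y)|u(x)|^q\,dx\,dy\\
&-4\iint\im(\partial_j\bar u\,\Delta u)(y)\,\partial_{jk}\Psi_R(x-y)\im(\bar u\,\partial_ku)(x)\,dx\,dy+o(1).
\end{align*}
The matrix $\nabla^2\Psi_R(x-y)$ is bounded and nonnegative. It is the identity when $x$ and $y$ both lie within $R/2$ of $x(t)$. Hence the first term is at least
$$4(M-o(1))\int\chi_R^2|\nabla^2u|^2=4MK(\chi_Ru)+o(1).$$
By \eqref{tight}, the second term is $-4M\|u\|_q^q/(1+b)+o(1)$, and the third is $-4P(u)\cdot J(u)+o(1)$.

Finally, Theorem \ref{thm3} applied to $\chi_Ru$, together with \eqref{tight}, gives
$$K(\chi_Ru)\ge G(u)+\frac{P(u)\cdot J(u)}M+o(1).$$
Combining these estimates with \eqref{coer}, we obtain $I_R'(t)\ge4M\delta+o(1)$. For a fixed large $R$ this gives $I_R'(t)\ge2M\delta$ for all $t$, which contradicts the boundedness of $I_R$.
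\end{proof}

\begin{remark}\label{low}
Let $9\le d<64$ and $s_c=0$. The derivation of \eqref{key2} remains valid, now with $3k^2\le0.016$. It gives $K_*\ge Z(1-m)^b$ for every $u\ne0$, and so $G\le\Lambda^bK_*$ by Lemma \ref{near}. Sections 5 and 6 then prove scattering for $M(u_0)<M(Q)/\Lambda$, with $\Lambda$ as in \eqref{Lam}. For instance, $1/\Lambda>0.45$ for $d=16$ and $1/\Lambda>0.73$ for $d=32$. The corresponding factors in \cite{PS} are $\frac1{16}$ and $\frac1{256}$.
\end{remark}

\end{document}
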